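\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{tab}{Table}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\bG}{\overline{G}}
\newcommand{\bT}{\overline{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf An adjacency criterion for the prime graph\\ of a finite almost simple group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:} We give an arithmetic criterion for two primes to be adjacent in the prime graph of an arbitrary finite almost simple group. It is derived from one formula that yields the element orders in every coset of a simple group of Lie type in its automorphism group. We then find the independence numbers of all almost simple groups with socle of Lie type. As an application, at most $O(n^2\log^2 n)$ almost simple groups share a given prime graph on $n$ vertices. This lowers the best known bound $O(n^5)$ for the function of Cameron and Maslova.

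\smallskip\noindent{\bf Keywords:} almost simple group, group of Lie type, spectrum, prime graph, independence number, Shintani descent}

\bigskip

For a finite group $G$, write $\pi(G)$ for the set of primes dividing $|G|$ and $\omega(G)$ for the set of element orders, the \emph{spectrum}. The \emph{prime graph} $GK(G)$ has vertex set $\pi(G)$, and distinct primes $r,s$ are \emph{adjacent} when $rs\in\omega(G)$. The \emph{independence number} $t(G)$ is the largest size of a coclique in $GK(G)$. The group $G$ is \emph{almost simple with socle $S$} if $S\le G\le \Aut S$ for a nonabelian simple group $S$.

Vasil'ev and Vdovin \cite{VV,VV2} found an arithmetic adjacency criterion and the independence number for every nonabelian simple group. For almost simple groups, the strongest result known to us is that of Grechkoseeva, Kondrat'ev and Yang \cite{GKY}, who decide adjacency when one of the two primes is $2$. We decide it for all pairs of primes (Theorem~\ref{main}). We also go beyond the prime graph: Theorem~\ref{formula} gives the whole spectrum of every almost simple group with socle of Lie type, with no restriction on the characteristic or on the automorphisms.

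Sections~\ref{prelim}--\ref{adj} contain the proofs of these two theorems. Section~\ref{earlier} relates them to earlier work. Independence numbers are computed in Section~\ref{indep}, and Section~\ref{appl} bounds the number of groups with a given prime graph. The tables are collected in Section~\ref{tables}.

\section{Preliminaries}\label{prelim}

We write $e(s,m)$ for the multiplicative order of an integer $m$ modulo a prime $s$, and $m_s$ for the $s$-part of $m$. Groups of Lie type are named as in \cite{VV}, and references to \cite{VV} follow the numbering of its arXiv version.

Cycle types give the criterion for symmetric groups at once.

\begin{prop}
Distinct primes $r,s\le n$ are adjacent in $GK(Sym_n)$ if and only if $r+s\le n$.
\end{prop}

For sporadic socles and the Tits group, the graph and the spectrum are read from \cite{Atlas}. We regard $Alt_6$ as $A_1(9)$. So from now on $S$ is a simple group of Lie type, other than the Tits group, with base field of order $q=p^f$.

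Let $\bG$ be the corresponding simple algebraic group of adjoint type over $\overline{\mathbb F}_p$. Fix a pinning, with maximal torus $\bT$, root system $\Phi$ and Weyl group $W$. Let $\varphi$ be the standard Frobenius map of level $p$ and $\Gamma$ the group of pinned graph automorphisms. Put $\Sigma=\langle\varphi\rangle\times\Gamma$, and define a homomorphism $\deg:\Sigma\to\Z$ by $\deg\varphi=1$ and $\deg\Gamma=0$. If $(\Phi,p)$ is $(B_2,2)$, $(F_4,2)$ or $(G_2,3)$, put instead $\Sigma=\langle\psi\rangle$, where $\psi^2=\varphi$ and $\deg\psi=1$.

We work in $E=\bG\rtimes\Sigma$, and a subscript denotes fixed points. If $\sigma\in\Sigma$ has positive degree, then all elements of $\bG\sigma$ are $\bG$-conjugate by the Lang--Steinberg theorem. We have $S=O^{p'}(\bG_\sigma)$ for such a $\sigma$. With $D=\bG_\sigma/S$, Theorems 2.5.4 and 2.5.12 of \cite{GLS} give
\[
\Aut S=C_E(\sigma)/\langle\sigma\rangle,\qquad \Out S=D\rtimes C_\Sigma(\sigma)/\langle\sigma\rangle .
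\]

Let $\Lambda$ be the kernel of the simply connected cover $\bG_{sc}\to\bG$. It is a finite $p'$-group. A tilde denotes a lift from $E$ to $\bG_{sc}\rtimes\Sigma$. The map $g\mapsto\sigma(\tilde g)\tilde g^{-1}$ identifies $D$ with $\Lambda/[\Lambda,\sigma]$, see \cite[\S12]{St}.

Let $Y$ be the coweight lattice, $Q$ the coroot lattice and $V=Y\otimes\mathbb Q$. We identify $\bT$ with the $p'$-part of $V/Y$, and $\Lambda$ with the $p'$-part of $Y/Q$. The map $\varphi$ acts on $Y$ as multiplication by $p$. For $\lambda\in V$, let $o(\lambda)$ be the order of $\lambda$ modulo $Y$.

For a root system $\Psi$, let $h(\Psi)$ be the largest Coxeter number of an irreducible component, with $h(\varnothing)=1$. Suppose that a symmetry $\gamma$ of order dividing $p$ preserves a positive system of $\Psi$. Attach to each component $\Delta$ the number
\begin{itemize}
\item $p\,h(\Delta)$ if $\gamma\Delta\ne\Delta$;
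\item $h(\Delta)$ if $\gamma$ fixes $\Delta$ pointwise;
\item $4m+2$, $4m-2$, $2m$, $18$, $12$ if $\gamma$ acts on $\Delta$ with type ${}^2A_{2m}$, ${}^2A_{2m-1}$, ${}^2D_m$, ${}^2E_6$, ${}^3D_4$, respectively.
\end{itemize}
Let $h(\Psi,\gamma)$ be the largest of these numbers, or $1$ if $\Psi=\varnothing$. Finally, $P(h)$ is the least power of $p$ that is at least $h$.

\begin{lem}\label{unip}
Let $C$ be a connected reductive group over $\overline{\mathbb F}_p$ with root system $\Psi$.
\begin{enumerate}
\item The set of $p$-elements of $C$ has a unique dense conjugacy class. Its elements have order $P(h(\Psi))$.
\item Let $\gamma$ be an automorphism of $C$ of order $p$ that stabilizes a Borel subgroup and a maximal torus in it. The set of $p$-elements of $C\gamma$ has a unique dense $C$-class. Its elements have order $\lcm(p,P(h(\Psi,\gamma)))$.
\end{enumerate}
\end{lem}

\begin{proof}
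The dense class is the regular unipotent class \cite[II.10]{Sp}, and its elements have the largest order. The order in (1) is given in \cite{Te}. For simple $C$ and outer $\gamma$, the order in (2) is given in \cite[Section~2]{MT}; it is $32$ for $E_6.2$ and $27$ for $D_4.3$.

In general, a $p$-element $u\in C\gamma$ has order $p|u^p|$, and $|u^p|$ can be computed separately in each $\gamma$-orbit of simple factors of $C/Z(C)$. On an orbit of $p$ factors, the components of $u^p$ are conjugate, and any one of them can be an arbitrary unipotent element. If $\gamma$ fixes all roots of a factor, it centralizes that factor, because a torus has no elements of order $p$. The formula follows.
\end{proof}

\begin{lem}\label{zsig}
\begin{enumerate}
\item {\rm(\cite{Zs})} If $m\ge3$ and $(p,m)\ne(2,6)$, there is a prime $s$ with $e(s,p)=m$. Every such prime satisfies $s\equiv1\pmod m$, and so $s\ge5$.
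\item {\rm(\cite[Theorem 2]{Gr23}, see also \cite[Lemma 2.3]{GKY})} Let $f\ge3$ be odd, and let $(p,m)$ be $(2,4)$, $(3,6)$ or $(2,12)$. Consider, respectively, the two numbers
\[
q\pm\sqrt{2q}+1,\qquad q\pm\sqrt{3q}+1,\qquad q^2\pm q\sqrt{2q}+q\pm\sqrt{2q}+1 .
\]
Each has a prime divisor $s_\pm$ with $e(s_\pm,p)=mf$, unless $m=4$ and $f\le5$.
\end{enumerate}
\end{lem}

\section{Element orders in a coset}\label{coset}

We regard $\alpha\in\Out S$ as a coset of $S$ and write $\Omega(\alpha)$ for the set of orders of its elements. Thus $\omega(G)$ is the union of the sets $\Omega(\alpha)$ over $\alpha\in G/S$.

For commuting $a,b\in E$, put $\Lambda(a,b)=\Lambda/[\Lambda,a][\Lambda,b]$. Let $\kappa(a,b)\in\Lambda(a,b)$ be the image of $\tilde a\tilde b\tilde a^{-1}\tilde b^{-1}$. It does not depend on the lifts, and it is unchanged when the pair is conjugated by an element of $\bG$. The commutator is also unchanged by the substitutions $(a,b)\mapsto(ab,b)$ and $(a,b)\mapsto(a,ba)$. These generate $SL_2(\Z)$, so
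\begin{equation}\label{sl2}
\kappa(a^ib^j,a^{i'}b^{j'})=\kappa(a,b)\quad\text{whenever } ij'-i'j=1.
\end{equation}

Write $\alpha=\delta\tau$, where $\delta\in D$ and $\tau\in C_\Sigma(\sigma)$ has non-negative degree. Write $\deg\tau/\deg\sigma=l/k$ in lowest terms, choose integers $i,j$ with $ik+jl=1$, and put
\[
\sigma_0=\sigma^i\tau^j,\qquad \gamma=\sigma^{-l}\tau^k,\qquad c=|\gamma| .
\]
Then $\deg\sigma_0=(\deg\sigma)/k$ and $\deg\gamma=0$. So $c\in\{1,2,3\}$, and $\tau$ has order $kc$ modulo $\langle\sigma\rangle$. Changing $(i,j)$ multiplies $\sigma_0$ by a power of $\gamma$. If $c>1$, then $C_\Gamma(\gamma)=\langle\gamma\rangle$, and we choose $(i,j)$ so that $\sigma_0$ is a power of $\varphi$.

Since $\langle\sigma,\tau\rangle=\langle\sigma_0,\gamma\rangle$, we have
\[
D/[D,\tau]=\Lambda(\sigma,\tau)=\Lambda(\sigma_0,\gamma)=Y/\bigl(Q+(\sigma_0-1)Y+(\gamma-1)Y\bigr).
\]
Let $z$ be the image of $\delta$ in this group. If $c>1$, the group has order $2$ when $c=2$, $p$ is odd and $\Phi$ is $A_{n-1}$ with $n$ even or $D_n$. It is trivial in the other cases with $c>1$.

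A \emph{pair of type $\alpha$} is a commuting pair $(a,y)\in\bG\sigma_0\times\bG\gamma$ with $\kappa(a,y)=z$.

\begin{prop}\label{descent}
$\Omega(\alpha)=\{k|y| : (a,y)\text{ is a pair of type }\alpha\}$.
\end{prop}

\begin{proof}
For $g\in\bG_\sigma$, the element $\kappa(\sigma,g\tau)$ is the image of $g$ in $D/[D,\tau]$. So the elements $x\in\bG_\sigma\tau$ with $\kappa(\sigma,x)=z$ make up the $D$-conjugates of $\alpha$, and their orders modulo $\langle\sigma\rangle$ form $\Omega(\alpha)$.

Given such an $x$, put $a=\sigma^ix^j$ and $y=\sigma^{-l}x^k$. By \eqref{sl2}, this is a pair of type $\alpha$. If $x^m\in\langle\sigma\rangle$, comparing degrees shows that $k$ divides $m$ and $y^{m/k}=1$. The converse is clear, so $x$ has order $k|y|$ modulo $\langle\sigma\rangle$.

Now let $(a,y)$ be any pair of type $\alpha$. The inverse substitution gives the commuting pair $(a^ky^{-j},a^ly^i)\in\bG\sigma\times\bG\tau$. After conjugation by $\bG$, its first entry is $\sigma$. Its second entry is then an element $x$ as above.
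\end{proof}

Let $W^\gamma$ be the group of fixed points of $\gamma$ in $W$. For $w\in W^\gamma$, let $\dot w$ be the image in $\bG$ of the canonical (Tits) lift of $w$ to $\bG_{sc}$. This lift is fixed by $\gamma$.

\begin{lem}\label{normal}
Let $(a,y)\in\bG\sigma_0\times\bG\gamma$ be a commuting pair. Let $s$ be the $p'$-part of $y$ and $C=C_{\bG}(s)^\circ$. After conjugation by $\bG$, there are $w\in W^\gamma$ and $t\in\bT$ such that $a=\dot w\sigma_0$, $a$ commutes with $t$, $s$ is the $p'$-part of $t\gamma$, and $y\in Ct\gamma$.
\end{lem}

\begin{proof}
Write $y=su$. We first find $y_1\in Cy$ that has $p'$-part $s$, commutes with $a$, and normalizes an $a$-stable maximal torus $T'$ of $\bG$ and a Borel subgroup containing $T'$.

Let $p\ne c$. Then $s\in\bG\gamma$ is semisimple and $u\in\bG$. The centralizer of $s$ in $\bG_{sc}$ is connected \cite[8.2]{St}, so $C_{\bG}(s)/C$ is a $p'$-group and $u\in C$. Take an $a$-stable maximal torus of $C$. By \cite[7.5]{St} and \cite[Theorem 1.8]{DM}, its centralizer $T'$ in $\bG$ is a maximal torus contained in an $s$-stable Borel subgroup. So $y_1=s$ works.

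Let $p=c$. Then $s\in\bG$ and $u\in\bG\gamma$. The $p$-element $u$ normalizes a Sylow $p$-subgroup $U$ of the finite group $C_a$. Hence it normalizes the unique $a$-stable Borel subgroup $B_C$ of $C$ containing $U$. The $a$-stable maximal tori of $B_C$ are conjugate under $U$. So for some $v\in U$, the $p$-element $u_1=vu$ normalizes one of them, say $T'$. Note that $s\in T'$.

Suppose that a root $\beta$ of $\bG$ relative to $T'$ vanishes on all $u_1$-fixed cocharacters. Then $\sum_{0\le m<|u_1|}u_1^m\beta=0$. Evaluating at $s$ gives $\beta(s)^{|u_1|}=1$. Thus $\beta(s)=1$, and $\beta$ is a root of $C$. But $u_1$ preserves the positive system of $B_C$, so the sum cannot vanish. Therefore $u_1$ fixes a regular cocharacter and normalizes a Borel subgroup of $\bG$ containing $T'$. So $y_1=su_1$ works.

In both cases, conjugate $T'$ and this Borel subgroup to the standard ones. Then $y_1\in\bT\gamma$, and $a$ acts on $\bT$ as $w\sigma_0$ for some $w\in W$. Since $a$ commutes with $y_1$, we have $w\in W^\gamma$. By the Lang--Steinberg theorem in $\bT$, a further conjugation gives $a=\dot w\sigma_0$. Now $y_1=t\gamma$ for some $t\in\bT$. As $a$ commutes with $\gamma$, it commutes with $t$.
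\end{proof}

Put $N=1+\gamma+\dots+\gamma^{c-1}$. For $\lambda\in V$, define $\Psi(\lambda)$ and $h(\lambda)$ as follows.

\begin{itemize}
\item Let $p\ne c$. For $\beta\in\Phi$, let $\beta^*$ be the sum of the distinct roots in its $\gamma$-orbit. Then $\Psi(\lambda)$ consists of the restrictions to $V^\gamma$ of the roots $\beta$ with $\langle\beta^*,\lambda\rangle\in\Z$. There is one exception: if $\Phi=A_{2m}$, $c=2$ and $\gamma\beta=\beta$, the condition is $\langle\beta,\lambda\rangle\in\frac12+\Z$ instead. Put $h(\lambda)=h(\Psi(\lambda))$.
\item Let $p=c$. Then $\Psi(\lambda)=\{\beta\in\Phi:\langle\beta,N\lambda\rangle\in\Z\}$, and $h(\lambda)=h(\Psi(\lambda),\gamma)$.
\end{itemize}

\begin{thm}\label{formula}
Let $\alpha\in\Out S$. Let $w$ run over $W^\gamma$, and let $\mu$ run over the vectors of $Y$ whose image in $\Lambda(\sigma_0,\gamma)$ is $z$. Then all the numbers
\begin{equation}\label{orders}
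k\cdot\lcm\bigl(c\cdot o(N\lambda),\,P(h(\lambda))\bigr),\qquad\text{where } \lambda=(w\sigma_0-1)^{-1}\mu,
\end{equation}
belong to $\Omega(\alpha)$, and every member of $\Omega(\alpha)$ divides one of them. Hence, for $S\le G\le\Aut S$, the spectrum $\omega(G)$ is the set of divisors of the numbers \eqref{orders} with $\alpha\in G/S$.
\end{thm}

\begin{proof}
Fix $w$ and put $a=\dot w\sigma_0$. The determinant of $w\sigma_0-1$ on $Y$ is prime to $p$. So the elements $t\in\bT$ commuting with $a$ are exactly the classes $\lambda+Y$ with $\mu=(w\sigma_0-1)\lambda\in Y$. The lift of $a$ commutes with $\gamma$, so $\kappa(a,t\gamma)$ is the image of $(w\sigma_0)(\tilde t)\,\tilde t^{-1}$. This is the image of $\mu$. Also $(t\gamma)^c=N\lambda+Y$, so $|t\gamma|=c\cdot o(N\lambda)$.

Write $t\gamma=su_1$, with $p'$-part $s$ and $p$-part $u_1$, and let $C=C_{\bG}(s)^\circ$. The elements of $Ct\gamma$ with $p'$-part $s$ are the products $su$, where $u$ is a $p$-element of $Cu_1$. The coset $Cu_1$ is $a$-stable, and hence so is the dense class of Lemma~\ref{unip}. By the Lang--Steinberg theorem, that class contains an $a$-fixed element. So the largest order of an $a$-fixed $u$ is the order given in Lemma~\ref{unip}.

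Let $p\ne c$. Then $s=t\gamma$ and $u_1=1$. If the $\gamma$-orbit of $\beta$ has length $m$, then $s^m$ acts on the root space of $\beta$ as the scalar $\pm\beta^*(t)$. The sign is $-$ exactly for the fixed roots of $A_{2m'}$ when $c=2$. So $C$ has root system $\Psi(\lambda)$, see \cite[Theorem 1.8]{DM}. The largest order of $su$ is therefore $c\cdot o(N\lambda)P(h(\lambda))$. Moreover, $\kappa(a,su)=\kappa(a,s)$, because $a$ fixes the unique unipotent lift of $u$.

Let $p=c$. Then $s$ generates the same group as $N\lambda+Y$, so $C$ has root system $\Psi(\lambda)$. Also $Cu_1=C\gamma$. The largest order of $su$ is therefore $o(N\lambda)\lcm(p,P(h(\lambda)))$. Here $\Lambda(\sigma_0,\gamma)$ is trivial, so $\kappa$ imposes no condition.

In both cases the largest order is $\lcm(c\cdot o(N\lambda),P(h(\lambda)))$, and the other orders divide it. By Lemma~\ref{normal}, every pair of type $\alpha$ is conjugate to one of the pairs $(a,su)$ just considered. Now apply Proposition~\ref{descent}.
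\end{proof}

The numbers \eqref{orders} can be replaced by a list whose length is bounded in terms of $\Phi$ alone. Fix $w$ and a system $\Psi=\Psi(\lambda_0)$ that occurs for this $w$ in Theorem~\ref{formula}. The vectors $\mu$ with image $z$ and $\Psi(\lambda)\supseteq\Psi$ are defined by linear congruences, so they form a coset of a sublattice of $Y$. Let $e(w,\Psi)$ be the least common multiple of $o(N\lambda)$ over this coset.

\begin{cor}
The set $\Omega(\alpha)$ has the same divisors as the set of numbers
\[
k\cdot\lcm\bigl(c\cdot e(w,\Psi),P(h(\lambda_0))\bigr).
\]
\end{cor}

\begin{proof}
A coset in a finite abelian group contains an element whose order is the exponent of the subgroup generated by the coset, as one checks on each primary component. So $e(w,\Psi)=o(N\lambda)$ for some $\lambda$ as above. It remains to see that $P(h(\lambda))\ge P(h(\lambda_0))$.

For $p\ne c$, the Coxeter number of a component of $\Psi$ divides a degree of the Weyl group of $\Psi(\lambda)$, so it is at most $h(\lambda)$. For $p=c$, the coset $C\gamma$ for $\lambda_0$ lies in the one for $\lambda$. So the inequality holds after taking least common multiples with $p$, which suffices.
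\end{proof}

\begin{ex}
Let $c=3$, so that $\Phi=D_4$ and $\sigma_0$ acts as $q_0=q^{1/k}$. Let $\beta_2$ be the central simple root, and put $\xi=\langle\beta_1^*,\lambda\rangle$ and $\zeta=\langle\beta_2,\lambda\rangle$. On positive roots, $\langle\beta^*,\lambda\rangle$ takes the values $\zeta$, $\xi+\zeta$, $\xi+2\zeta$, $\xi$, $\xi+3\zeta$, $2\xi+3\zeta$. So $(\xi,\zeta)$ runs modulo $\Z^2$ over the maximal tori of $G_2(q_0)$, and $o(N\lambda)$ is the least common denominator of $\xi$ and $3\zeta$. Going through these tori shows that, in every characteristic, $\Omega(\alpha)$ has the same divisors as
\[
3k\cdot\Bigl\{\frac{q_0^2\pm q_0+1}{(3,q_0\mp1)},\ \ q_0^2-1,\ \ p(q_0\pm1),\ \ P(6)\Bigr\}.
\]
\end{ex}

\section{Adjacency with a prime divisor of $|G/S|$}\label{adj}

Let $\alpha=\delta\tau$ have prime order $r$. Then $kc\in\{1,r\}$. We call $\alpha$
\begin{itemize}
\item \emph{diagonal} if $k=c=1$;
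\item \emph{field} or \emph{graph-field} if $k=r$, according as $\bG_{\sigma_0}$ has the same twisted type as $S$ or not;
\item \emph{graph} if $c=r$.
\end{itemize}
The condition $z=1$ says that $\alpha$ is conjugate to $\tau$ under $D$. Table~\ref{T1} assigns to $\alpha$ a set of primes $\pi_\alpha$.

\begin{prop}[cf. {\cite[Theorem 2(i)]{GV}}]\label{diag}
Let $\alpha$ be diagonal and let $s\in\pi(S)\setminus\{r\}$. Then $rs\in\omega(S\langle\alpha\rangle)$, except when $S=A_1(q)$ and $s=p$.
\end{prop}

\begin{proof}
Let $s\ne p$. An element of order $s$ in $S$ lies in a maximal torus $T$ of $\bG_\sigma$, and $\bG_\sigma=ST$. So the abelian group $T\cap S\langle\alpha\rangle$ has order divisible by $rs$.

Let $s=p$. By \cite[Propositions 3.1 and 3.2]{VV}, a prime divisor of $|D|$ is adjacent to $p$ in $GK(S)$ unless $S=A_1(q)$ or $S=A_2^\eps(q)$. The group $PGL_2(q)$ has no element of order $2p$. The group $PGL_3^\eps(q)$ has an element of order $p(q-\eps)$.
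\end{proof}

\begin{prop}\label{field}
Let $\alpha$ be a field or graph-field automorphism, and let $s\ne r$ be a prime. Then $rs\in\Omega(\alpha)$ if and only if $s\in\pi_\alpha$.
\end{prop}

\begin{proof}
Put $S_0=O^{p'}(\bG_{\sigma_0})$. By Proposition~\ref{descent}, $\Omega(\alpha)$ consists of $r$ times the orders of the elements in the coset $z$ of $S_0$ in $\bG_{\sigma_0}$. If $rs\in\Omega(\alpha)$, then taking a power gives $r\in\Omega(\alpha)$, and this forces $z=1$. If $z=1$, then $\Omega(\alpha)=r\cdot\omega(S_0)$, and $S_0$ is the group named in Table~\ref{T1}.
\end{proof}

\begin{prop}\label{graph}
Let $\alpha$ be a graph automorphism, and let $s\ne r$ be a prime. Then $rs\in\Omega(\alpha)$ if and only if $s\in\pi_\alpha$.
\end{prop}

\begin{proof}
Here $k=1$ and $\sigma_0=\varphi^f$, whether or not $S$ is twisted.

Let $z=1$, and put $\overline H=(\bG_\gamma)^\circ$. The group $H=\overline H_{\sigma_0}$ has the same prime divisors as the group named in Table~\ref{T1}. If $g\in H$ has order $s$, then $(\sigma_0,g\gamma)$ is a pair of type $\alpha$, since $\Lambda(\sigma_0,\gamma)$ is an $r$-group. Thus $rs\in\Omega(\alpha)$.

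Conversely, let $rs\in\Omega(\alpha)$. As $p\in\pi(H)$, we may assume $s\ne p$. By Theorem~\ref{formula}, $s$ divides some $o(N\lambda)$. The element $N\lambda+Y$ lies in the subtorus $N(\bT)$ of $\overline H$ and is fixed by $\dot w\sigma_0$. The group $(\bG_{sc})_\gamma$ is connected \cite[8.2]{St}, so $\dot w\in\overline H$. By the Lang--Steinberg theorem, $N\lambda+Y$ is conjugate to an element of $H$. Hence $s\in\pi(H)$.

Let $z\ne1$, so that $r=2$ and $p$ is odd. By Proposition~\ref{descent}, we must find the odd primes dividing $|C_{\bG_{\sigma_0}}(x)|$ for involutions $x\in\bG_{\sigma_0}\gamma$ with $\kappa(\sigma_0,x)\ne1$.

Let $\Phi=A_{n-1}$ with $n$ even. Then $\gamma$ acts as $g\mapsto Jg^{-\top}J^{-1}$, where $J$ is skew-symmetric of determinant $1$. So $x$ acts as $g\mapsto Bg^{-\top}B^{-1}$, where $B\in GL_n(q)$ and $\det B$ is a non-square. It is an involution exactly when $B^\top=\pm B$. The determinant of a skew-symmetric matrix is a square, so $B$ is symmetric, and any symmetric $B$ of non-square determinant occurs. The form $B$ has plus type if and only if $(-1)^{n/2}\det B$ is a square. So its type is $-\eta$, where $q^{n/2}\equiv\eta\pmod 4$. The centralizer of $x$ is the projective similarity group of $B$, as required.

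Let $\Phi=D_n$. Identify $\bG\langle\gamma\rangle$ with $O_{2n}/\{\pm1\}$. The kernel of $\bG_{sc}\to SO_{2n}$ is $[\Lambda,\gamma]$. So $x=\pm g$, where $\det g=-1$ and $\sigma_0(g)=-g$. The equality $g^2=-1$ would give $\det g=1$, so $g^2=1$. The two eigenspaces of $g$ have odd dimension and are interchanged by $\sigma_0$. Thus both have dimension $n$, and $n$ is odd.

For odd $n$, the involutions of $O_{2n}$ with two $n$-dimensional eigenspaces form one $SO_{2n}$-class. This class is stable under $g\mapsto-\sigma_0(g)$, so $x$ exists by the Lang--Steinberg theorem. The connected centralizer of $x$ is the image of $SO_n\times SO_n$ and has $2$-power index in $C_{\bG}(x)$. Since $\sigma_0$ interchanges the two factors, we obtain the odd prime divisors of $|B_{(n-1)/2}(q^2)|$.
\end{proof}

\begin{prop}\label{clique}
If $S\le G\le\Aut S$, then $\pi(G/S)$ is a clique of $GK(G)$.
\end{prop}

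\begin{proof}
Put $K=G/S$ and $K_0=K\cap D$, and let $r,s\in\pi(K)$ be distinct. If $K$ has an element of order $rs$, so does $G$. This settles $S=A_1(q)$, where $K$ is abelian.

Let $r$ divide $|K_0|$. If $s\in\pi(S)$, apply Proposition~\ref{diag}. Otherwise $s\ge5$. In type $A_{n-1}^\eps$ we also have $s>n$, since $q(q^{s-1}-1)$ divides $|S||D|$ for odd $s\le n$. Now $K_0$ has order at most $4$, or is cyclic of order at most $n$. So an element of order $s$ centralizes $K_0$, and $rs\in\omega(K)$.

Let neither prime divide $|K_0|$. The group $K/K_0$ is abelian, or $S=D_4(q)$ and $K/K_0\le Z_f\times Sym_3$. So $rs\in\omega(K/K_0)$, except possibly when $S=D_4(q)$ and $rs=6$. In that case $6\in\omega(S)$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be an almost simple group with socle $S$ of Lie type, and let $r,s\in\pi(G)$ be distinct.
\begin{enumerate}
\item If neither prime divides $|G/S|$, they are adjacent in $GK(G)$ if and only if they are adjacent in $GK(S)$.
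\item If both primes divide $|G/S|$, they are adjacent in $GK(G)$.
\item If $r$ divides $|G/S|$ and $s$ does not, they are adjacent in $GK(G)$ if and only if they are adjacent in $GK(S)$ or $s\in\pi_\alpha$ for some $\alpha\in G/S$ of order $r$.
\end{enumerate}
Adjacency in $GK(S)$ is given by \cite{VV,VV2}, and the sets $\pi_\alpha$ by Table~\ref{T1}.
\end{thm}

\begin{proof}
In (1), every element of order $rs$ lies in $S$. Part (2) is Proposition~\ref{clique}. In (3), an element of order $rs$ either lies in $S$ or has image of order $r$ in $G/S$. So Propositions~\ref{diag}--\ref{graph} apply.
\end{proof}

\section{On the connection with earlier results}\label{earlier}

Several features of these graphs were known. Lucido \cite{Lu} found their connected components, and Gorshkov and Maslova \cite{GM} listed the almost simple groups with $t(G)\le2$. Grechkoseeva and Vasil'ev \cite{GV} gave conditions for a vertex to be adjacent to all others. The neighbours of $2$ and the $2$-independence numbers were found in \cite{GKY} by a reduction to outer involutions, which Theorem~\ref{main}(3) extends to every prime. The groups in Table~\ref{T1} are centralizers of outer automorphisms of prime order. These are classical \cite[Chapter 4]{GLS}, and we derived them above in order to keep track of the cosets.

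The spectra of simple groups are known through the work of Buturlakin and others; see \cite{Bu} and the references in \cite{BG}. Describing the spectra of almost simple groups is stated as the next goal in \cite{BG}. That paper treats the diagonal extensions of $A_n^\eps(q)$ and $E_6^\eps(q)$. Grechkoseeva \cite{Gr17} treats the graph cosets of $A_n^\eps(q)$ for odd $q$, and various other families have also been studied.

The use of Shintani descent for element orders comes from Zavarnitsine \cite{Za} and Grechkoseeva \cite{Gr17}. Its formulation through commuting pairs is due to Deshpande; see \cite{DM2,Ha}. For $c=1$, the passage to tori and root subsystems is the standard method of Carter, Deriziotis and Buturlakin. Theorem~\ref{formula} adds a single treatment of all cosets, including the case $p=c$. It is a closed formula in the root data. We have not expanded it, family by family, into lists of polynomials like those available for simple groups.

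\begin{rem}
For unitary groups with $n\equiv2\pmod4$, the sign of $D_{n/2}^{-\eta}(q)$ in Table~\ref{T1} is opposite to the one in \cite[Lemma 3.4(vii)]{GKY}. Our sign agrees with \cite[Lemma 3.3]{Gr17} and can be tested on $S={}^2A_5(3)$. Here a Sylow $13$-subgroup $R$ has order $13$, and $|C_S(R)|$ is odd. Both a diagonal involution and $\gamma$ centralize conjugates of $R$. So $C_{\Aut S}(R)$ maps onto $\Out S\cong Z_2\times Z_2$ with kernel of odd order, and all three outer cosets contain elements of order $26$. This fits $D_3^+(3)$, whereas $13\notin\pi(D_3^-(3))$.
\end{rem}

\section{Independence numbers}\label{indep}

Let $S\le G\le\Aut S$. Call the primes in $\pi(G)\setminus\pi(S)$ \emph{new}. Put $\nu=1$ if there is a new prime, and $\nu=0$ otherwise.

If $if\ge3$ and $q^i\ne64$, let $r_i$ denote a prime with $e(r_i,p)=if$. Then $e(r_i,q)=i$, $r_i\ge5$ and $r_i\nmid f$. So $r_i$ does not divide $|\Out S|$ when $i\ge3$ or $|D|\le4$.

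\begin{lem}\label{new}
A new prime $r$ divides $f$ and is adjacent to $p$. If $S$ is not a Suzuki group, then $r\ge5$, and $r$ is adjacent to $2$ and $3$ but to no $r_i\in\pi(S)\setminus\pi(G/S)$.
\end{lem}

\begin{proof}
Every $\alpha\in G/S$ of order $r$ is a field automorphism with $z=1$. So $r$ divides $f$, and $\pi_\alpha=\pi(S_0)$ for the group $S_0$ of the same type over the field of order $q^{1/r}$. The prime $p$ divides $|S_0|$. Outside the Suzuki case, $6$ divides $|S|$ and $|S_0|$.

Suppose that $r_i\in\pi(S_0)$. Then $e(r_i,q^{1/r})=ir$ is the index of a cyclotomic factor in the order formula for this type. In every type, if a prime $r\ge5$ divides such an index, then $q(q^{r-1}-1)$ divides $|S||D|$. This gives $r\in\pi(S)$, a contradiction.
\end{proof}

\begin{prop}\label{generic}
Suppose that $S$ is not in Table~\ref{T2}. Then $t(G)=t(S)+\nu$.
\end{prop}

\begin{proof}
The new primes form a clique, so $t(G)\le t(S)+\nu$. For the reverse inequality we need a coclique of $GK(S)$ of size $t(S)$ that avoids $\pi(\Out S)$ and, if $\nu=1$, consists of primes $r_i$. Theorem~\ref{main}(1) and Lemma~\ref{new} then finish the proof. If $\nu=1$, then $f$ has a prime divisor at least $5$, so all $r_i$ exist and none of the substitutions below is needed.

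Suppose first that $S$ is not $C_2(q)$, $G_2(q)$ or ${}^2F_4(q)$. We use Tables 8 and 9 of \cite{VV}, with the corrections of \cite{VV2}. For $q>2$, they give a set of $t(S)$ indices $i\ge3$ such that any primes with these orders $e(\cdot,q)$ form a coclique. Take the primes $r_i$, with $7$ in place of $r_3$ if $q=4$. For $q=2$, the group $\Out S$ is a $\{2,3\}$-group, and the tables give a largest coclique consisting of primes at least $5$. For ${}^3D_4(2)$ take $\{7,13\}$.

For $C_2(q)$ take $\{r_2,r_4\}$, and for $G_2(q)$ take $\{r_2,r_3,r_6\}$. Replace $r_2$ by $p$ if $f=1$ and by $7$ if $q=8$, and replace $r_3$ by $7$ if $q=4$. For ${}^2F_4(q)$ take $\{r_2,r_4,r_6,s_+,s_-\}$ if $q>8$, and $\{7,19,37,109\}$ if $q=8$.
\end{proof}

The remaining socles have small rank. Those of Suzuki and Ree type were studied earlier in \cite{Gr23}.

\begin{prop}\label{small}
If $S$ is in Table~\ref{T2}, then $t(G)$ is as stated there.
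\end{prop}

\begin{proof}
We use Theorem~\ref{main} and the graphs $GK(S)$ from \cite{VV} throughout. The letter $r$ denotes a new prime.

(1) $S=A_1(q)$. The prime $p$ and the new primes form a clique, and so do the prime divisors of each of $(q\pm1)/|D|$. Thus $t(G)\le3$. If $\nu=1$, then $\{r,r_1,r_2\}$ is a coclique.

Let $\nu=0$. In the four listed cases, $\pi(G)$ is a union of two cliques. A non-adjacent pair is, respectively, $\{2,r_2\}$, $\{2,p\}$, $\{2,7\}$, $\{3,5\}$. In the other cases we may assume that $G\ne S$ and $G\ne M_{10}$, since $t=3$ for these groups. If $f\ge3$, take $\{p,r_1,r_2\}$, with $7$ in place of $r_1$ if $q=64$. This is a coclique: if $p$ divides $|G/S|$, then $p$ is odd and $e(r_i,q^{1/p})=ip>2$. If $f\le2$, then $q$ is odd and $G/S$ is a $2$-group. Take $p$ together with odd prime divisors of $q-1$ and $q+1$.

(2) $S=A_{n-1}^\eps(q)$ with $n\in\{3,4\}$. If $S=A_2(8)$ and $G\ne S$, then $\{2,3,7\}$ is a clique and $73$ is not adjacent to $7$. So we exclude $A_2(8)$.

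Let $R_j$ be the clique of odd primes $s$ with $e(s,\eps q)=j$. For $j=n-1,n$, choose $s_j\in R_j$ of the form $r_i$ whenever possible. Otherwise, take $7$ if $(q,\eps,j)$ is $(4,+,3)$ or $(64,-,2)$, and take any member of $R_2$, if there is one, when $j=2$ and $f\le2$. If $\nu=1$, then $\{r,s_{n-1},s_n\}$ is a coclique.

For cocliques containing $p$, we make one change. If $p=2$ and $G/S$ contains a graph-field involution, we take $s_3$ with $e(s_3,2)=3f/2$, or $s_3=7$ if $f=4$. None of the chosen primes divides $|G/S|$.

Suppose that condition $(*)$ of Table~\ref{T2} fails. Then the elements of order $p$ in $G/S$ are all field automorphisms or all graph-field automorphisms. Indeed, for $p=2$ the presence of both kinds would produce a graph involution. For such an element $\alpha$ we have $\pi_\alpha=\pi(A_{n-1}^{\eps'}(q^{1/p}))$ for some sign $\eps'$, and $e(s_j,\eps'q^{1/p})=jp>n$. So $\{p,s_{n-1},s_n\}$ is a coclique, with $s_2$ omitted if $R_2$ is empty.

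Let $n=4$. The set $\pi(S)$ is the union of $R_3$, $R_4$ and the clique of prime divisors of $q(q^2-1)$. An odd prime dividing $q-\eps$ is adjacent to $R_3$, and one dividing $q+\eps$ is adjacent to $R_4$. So every coclique of size $3$ in $GK(S)$ meets $R_3$, $R_4$ and $\{2,p\}$. By Lemma~\ref{new}, $t(G)\le3$. Under $(*)$, the prime $2=p$ is adjacent to all of $R_4$ or to all of $R_3$. The stated values follow.

Let $n=3$. A prime dividing $(q-\eps)/|D|$ is adjacent in $GK(S)$ to every prime outside $R_3$. The other primes form the cliques $\{p\}$, $R_2$, $R_3$ and, if $(q-\eps)_3=3$, also $\{3\}$. There are no edges between these cliques in $GK(S)$. A coclique containing a new prime avoids $p$ and $3$, so it has size at most $3$. Thus $t(G)=\max(3\nu,t_0)$, where $t_0$ is the largest size of a coclique of $GK(G)$ inside $\pi(S)$.

Suppose that $(q-\eps)_3=3$. Then $3\nmid f$. So if $3$ divides $|G/S|$, then $G/S$ contains a diagonal automorphism of order $3$, and $3$ is adjacent to all other primes in $\pi(S)$. If $p$ divides $|G/S|$, then $3$ is adjacent to $p$. Under $(*)$, a coclique inside $\pi(S)$ containing $2$ has size at most $2$. Together with the cocliques found above, this gives the values in the table.

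(3) $S={}^2A_4(2)$. If $G\ne S$, then $\{2,3,5\}$ is a clique, and $11$ is not adjacent to $5$.

(4) $S={}^2B_2(q)$. The prime $2$ and the new primes form a clique, and the three maximal tori give three more cliques. So $t(G)\le4$. A coclique of size $4$ is $\{2,r_1,s_+,s_-\}$ if $f>5$, and $\{2,5,7,13\}$ if $f=3$. If $f=5$, then $\pi(G)=\{2,5,31,41\}$, and the only edge joins $2$ and $5$ when $G\ne S$.

(5) $S={}^2G_2(q)$. The primes $2,3$ and the new primes form a clique, and the four maximal tori give four more cliques. So $t(G)\le5$. The coclique $\{r_1,r_2,s_+,s_-\}$ can be extended by a new prime, or by $3$ if $3\nmid|G/S|$. Let $\nu=0$ and let $3$ divide $|G/S|$. Since $q+1$ divides $|{}^2G_2(q^{1/3})|$, the prime $3$ and the prime divisors of $q+1$ form a clique. Hence $t(G)=4$.
\end{proof}

\section{Applications}\label{appl}

Cameron and Maslova \cite{CM} proved that at most $O(n^7)$ almost simple groups have a given prime graph on $n$ vertices, and they asked for a better bound.

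\begin{thm}\label{count}
Up to isomorphism, at most $O(n^2\log^2n)$ almost simple groups have a given labelled prime graph on $n$ vertices.
\end{thm}

\begin{proof}
An alternating socle has degree less than the $(n+1)$st prime. So alternating and sporadic socles contribute $O(n\log n)$ groups.

We show that there are $O(n)$ possible socles of Lie type. By Section~\ref{indep}, $|t(G)-t(S)|\le2$. By \cite[Table 8]{VV}, in each classical family $t(S)$ differs by a bounded amount from a fixed positive multiple of the rank. So there are $O(1)$ possibilities for the type and the rank. There are at most $n$ possibilities for $p$. Let $i_0\ge2$ be the largest index of a cyclotomic factor in the order formula for the given type and rank. New primes divide $f$, so by Lemma~\ref{zsig} either $f\le3$ or
\[
i_0f=\max\{e(s,p):s\in\pi(G)\setminus\{p\}\}.
\]
This leaves at most four values of $f$.

It remains to show that $\Out S$ has $O(n\log^2n)$ subgroups. Let $d(f)$ be the number of divisors of $f$. The elements with $k=1$ form a normal subgroup $M$ of $\Out S$, and the quotient is cyclic of order $f$ or $2f$. Given $L\le M$ and a subgroup of the quotient, at most $|N_M(L):L|$ subgroups have this image and meet $M$ in $L$.

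If $S=A_{m-1}^\eps(q)$ with $m\ge3$, then $M$ is dihedral of order $2|D|\le2m$. For each divisor $b$ of $|D|$, it has one rotation subgroup of index $2b$. It also has $b$ subgroups of index $b$ containing reflections, each of index at most $2$ in its normalizer. So $\Out S$ has $O(d(f)\,m\log m)$ subgroups. For the other types, $|M|\le24$ and $\Out S$ has $O(d(f))$ subgroups.

In the linear and unitary cases, let $\Pi$ be the number of primes up to $m/2$, and let $\ell$ of these primes not divide $f$. In the other cases put $\ell=0$. Consider the products $bj$, where $b$ divides $f$ and $j$ is $1$ or one of these $\ell$ primes. They are distinct. All but at most three have the form $e(s,p)$ for a prime $s$. Such an $s$ divides $q^j-1$, so it lies in $\pi(S)$. Hence
\[
(1+\ell)\,d(f)\le n+3 .
\]
This settles the types other than linear and unitary.

If $\ell\ge\Pi/2$, Chebyshev's estimate gives $m=O((1+\ell)\log n)$. If $\ell<\Pi/2$, then $2^{\Pi/2}\le d(f)\le n+3$, so $m=O(\log n\log\log n)$. In both cases $d(f)\,m\log m=O(n\log^2n)$.
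\end{proof}

If only finitely many groups have a given prime graph, then all of them are almost simple \cite[Theorem 1.3]{CM}. This yields the following.

\begin{cor}
There is a function $F(n)=O(n^2\log^2n)$ with the following property. If a labelled graph on $n$ vertices is the prime graph of more than $F(n)$ finite groups, then it is the prime graph of infinitely many.
\end{cor}

The earlier bounds were $O(n^7)$ in \cite{CM} and $O(n^5)$ in \cite{GV}. We do not know the true order of growth of $F$.

\section{Resulting Tables}\label{tables}

In Table~\ref{T1}, the element $\alpha$ has prime order $r$, and the sign $\eta$ is defined by $q^{n/2}\equiv\eta\pmod4$. We read $C_1$ as $A_1$, $D_2^-(q)$ as $A_1(q^2)$, and $D_3^\pm$ as $A_3^\pm$. The groups in the last column need not be simple; their orders are given by the usual formulas.

\begin{tab}\label{T1}{\bf The sets $\pi_\alpha$}
\begin{center}\small
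\begin{tabular}{|l|l|c|l|}\hline
$\alpha$ & $S$ & $z$ & $\pi_\alpha$\\ \hline
diagonal & $A_1(q)$ & & $\pi(S)\setminus\{p\}$\\
 & any other & & $\pi(S)$\\ \hline
field & ${}^dX(q)$, any type & $1$ & $\pi({}^dX(q^{1/r}))$\\ \hline
graph-field & $X(q)$, $X\in\{A_n,D_n,E_6\}$ & $1$ & $\pi({}^rX(q^{1/r}))$\\
 & $X(q)=B_2(2^f),F_4(2^f),G_2(3^f)$, $f$ odd & $1$ & $\pi({}^2X(q))$\\ \hline
graph, $r=2$ & $A_{n-1}^\pm(q)$, $n\ge3$ & $1$ & $\pi(C_{\lfloor n/2\rfloor}(q))$\\
 & $A_{n-1}^\pm(q)$, $n\ge4$ even, $q$ odd & $\ne1$ & $\pi(D_{n/2}^{-\eta}(q))$\\
 & $D_n^\pm(q)$ & $1$ & $\pi(B_{n-1}(q))$\\
 & $D_n^\pm(q)$, $n$ and $q$ odd & $\ne1$ & $\pi(B_{(n-1)/2}(q^2))$\\
 & $E_6^\pm(q)$ & $1$ & $\pi(F_4(q))$\\ \hline
graph, $r=3$ & $D_4(q)$, ${}^3D_4(q)$ & $1$ & $\pi(G_2(q))$\\ \hline
\multicolumn{3}{|l|}{all other cases} & $\varnothing$\\ \hline
\end{tabular}
\end{center}
\end{tab}

In Table~\ref{T2}, the first applicable line for $S$ is to be used. We regard $A_2(2)$ as $A_1(7)$, and ${}^2A_3(2)$ as $C_2(3)$. The remaining notation is as follows.
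\begin{itemize}
\item Condition $(*)$ means that $q$ is even and either $G/S$ contains a graph involution, or $q=4$, $\eps=+$ and $G/S$ contains a field involution.
\item $\theta=0$ if $q+\eps$ is a power of $2$, and $\theta=1$ otherwise.
\item $\chi_m=1$ if $(q-\eps)_3=3$ and $(m,|G/S|)=1$, and $\chi_m=0$ otherwise.
\end{itemize}

\begin{tab}\label{T2}{\bf Independence numbers for socles of small rank}
\begin{center}\small
\begin{tabular}{|l|l|c|}\hline
$S$ & Conditions & $t(G)$\\ \hline
$A_1(q)$ & $\nu=0$, and $q$ and $|G/S|$ are even & $2$\\
 & $G=PGL_2(p)$, $p$ a Fermat or Mersenne prime & $2$\\
 & $q=8$, $G\ne S$ & $2$\\
 & $q=9$, $G\ne S$, $G\ne M_{10}$ & $2$\\
 & otherwise & $3$\\ \hline
$A_2^\eps(q)$, $q>2$ & $S=A_2(8)$, $G\ne S$ & $2$\\
 & $(*)$ & $\max(3\nu,\,2+\chi_3)$\\
 & $q$ and $|G/S|$ are even & $3$\\
 & otherwise & $\max(3\nu,\,2+\theta+\chi_{3p})$\\ \hline
$A_3^\eps(q)$, $(q,\eps)\ne(2,-)$ & $\nu=0$ and $(*)$ & $2$\\
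 & otherwise & $3$\\ \hline
${}^2A_4(2)$ & $G\ne S$ & $2$\\
 & $G=S$ & $3$\\ \hline
${}^2B_2(q)$ & $q=32$, $G\ne S$ & $3$\\
 & otherwise & $4$\\ \hline
${}^2G_2(q)$, $q>3$ & $\nu=0$ and $3$ divides $|G/S|$ & $4$\\
 & otherwise & $5$\\ \hline
\end{tabular}
\end{center}
\end{tab}

\end{document}
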